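# A short proof of the sharp mass threshold for a critical chemotaxis model with indirect signal production

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurençot and Walker identified the mass that separates boundedness from infinite-time blow-up for radial solutions of a critical quasilinear chemotaxis system with indirect signal production. Their proof rests on a blow-up analysis of stationary states and on LaSalle's invariance principle. We replace both by one inequality for the second moment and obtain a short, elementary proof of the whole theorem. We also obtain an explicit energy threshold, a growth rate, and boundedness at the critical mass.

## 1. Introduction

### Setting

Let $d\ge3$ and $m=2-2/d$, so that $d(m-1)=d-2$. Let $B=B_R\subset\mathbb R^d$ be the ball of radius $R$ about the origin, and let $\sigma=|\mathbb S^{d-1}|$. Write $\langle f\rangle$ for the mean of $f$ over $B$. Let $Kf$ be the mean-zero solution of $-\Delta Kf=f-\langle f\rangle$ with homogeneous Neumann condition. We consider

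$$
\begin{aligned}
&u_t=\operatorname{div}J,\qquad J:=\nabla(1+u)^m-u\nabla v,\\
&v=Kw,\qquad w_t=u-w
\end{aligned}
\tag{1}
$$

in $B$, with $\nabla u\cdot\mathbf n=0$ on $\partial B$ and $(u,w)(0)=(u^0,w^0)$.

Fix $p>2d$. For $\bar M\ge M>0$, let $\mathcal I_{M,\bar M}$ be the set of non-negative radial pairs $(u^0,w^0)\in W^1_p(B)\times L_\infty(B)$ with $\|u^0\|_1=M$ and $\|w^0\|_1\le\bar M$.

As in [10], "the solution" is the maximal strong solution given by the standard local theory of quasilinear parabolic problems [1]. (See [5, Proposition 1.2] for the counterpart for classical solutions.) It is unique, non-negative and radial, and

$$
u\in C([0,T_*),W^1_p)\cap C((0,T_*),W^2_p)\cap C^1((0,T_*),L_p),\qquad w\in C^1([0,T_*),L_\infty).
$$

If $T_*<\infty$, then $u$ is unbounded. Also as in [10], a solution *blows up in infinite time* if it is global and $u$ is unbounded.

Define $\phi\ge0$, continuous on $[0,\infty)$, by $\phi''(s)=m(1+s)^{m-1}/s$ and $\phi(1)=\phi'(1)=0$. The energy is

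$$
\mathcal L(u,w)=\int_B\big(\phi(u)-uKw\big)+\frac12\|\nabla Kw\|_2^2 .
$$

Let $E(x)=|x|^{2-d}/((d-2)\sigma)$ and $H(h)=\int_{\mathbb R^d}h\,(E*h)$. The critical mass $M_c$ is defined by

$$
\sup_{0\ne h\in L_1\cap L_m(\mathbb R^d)}\frac{H(h)}{\|h\|_1^{2/d}\|h\|_m^m}=\frac{2}{(m-1)M_c^{2/d}} .
\tag{2}
$$

The supremum is finite by the Hardy–Littlewood–Sobolev and Hölder inequalities [2, Lemma 3.2]. Finally, put

$$
b:=\frac{M^2}{\sigma R^{d-2}},\qquad \mu_M:=-\frac{4dM+b}{d-2}.
$$

**Theorem.** *Let $\bar M\ge M>0$. Every solution with data in $\mathcal I_{M,\bar M}$ is global.*

**(I)** *If $M<M_c$, every such solution is bounded.*

**(II)** *If $M>M_c$, the set $\{(u^0,w^0)\in\mathcal I_{M,\bar M}:\mathcal L(u^0,w^0)<\mu_M\}$ is non-empty. Every solution starting in it blows up in infinite time. More precisely, there is $c>0$ such that*
$$\max_{0\le s\le t}\|u(s)\|_\infty\ge c\,t^{1/m}\qquad\text{for all }t\ge0.$$

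### Previous results

Tao and Winkler [14] found the threshold $8\pi$ for $d=2$, $m=1$. For $d\ge3$, Fuest, Lankeit and Tanaka [5] proved global existence, boundedness for small mass, and exponential growth for certain data of large mass. Laurençot and Walker [10, Theorem 2.3] closed the gap between these mass ranges. They proved the theorem above without the rate, and with a non-explicit level $\mu_M^s$ in place of $\mu_M$. In their proof, $\mu_M^s$ is the infimum of $\mathcal L$ over radial stationary states of mass $M$.

The main work in [10] is to show that $\mu_M^s>-\infty$. Unbounded sequences of stationary states are rescaled, and their limits are identified using a Liouville theorem of Gidas and Spruck and a classification theorem of Wang and Ye. A "sup + inf" inequality then shows that no mass is lost. Part (II) follows from compactness of bounded orbits and LaSalle's principle. The sequel [11], which treats $-\Delta v+v=w$, follows the same scheme. We know of no other proof.

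### What is new

Our proof of (II) uses no stationary states and no compactness. Lemma 5 bounds the derivative of the second moment by $(d-2)(\mathcal L-\mu_M)$ plus an error controlled by the energy dissipation. A bounded solution with energy below $\mu_M$ would therefore eventually have negative second moment.

The other steps are also short. One radial computation gives both the coercivity of $\mathcal L$ and data of low energy, without using an optimizer in (2). One truncation estimate gives both global existence and the passage from $L_m$ to $L_\infty$.

Sections 2–4 contain the complete proof. Beyond local solvability they use only textbook inequalities, and no lemma of [10] is assumed. Section 5 is not needed for the theorem. It recovers blow-up below the particular level $\mu_M^s$ of [10], and it extends (I) to $M=M_c$, a case not covered there.

### Sources of the ideas

The energy and its use in (I) come from [8, 10]. The identity between the derivative of the second moment and the energy is known for the parabolic–elliptic equation in $\mathbb R^d$ [2, Lemma 4.1]. Virial inequalities were combined with a Lyapunov functional for fully parabolic systems in [3, 4, 9]. Pohozaev identities were used to bound stationary energies in, for example, [15]. Lemma 4 uses the truncation method of De Giorgi and Stampacchia [13].

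## 2. The energy

Constants $C$ may depend on $d$, $R$ and the initial data, but never on time. We write $\mathcal L(t)=\mathcal L(u(t),w(t))$ and

$$S(t)=\max_{0\le s\le t}\|u(s)\|_\infty .$$

Since $J\cdot\mathbf n=0$ on $\partial B$, we have $\|u(t)\|_1=M$. The equation for $w$ gives, for $1\le q\le\infty$,

$$
w(t)=e^{-t}w^0+\int_0^te^{s-t}u(s)\,ds,\qquad \|w(t)\|_q\le\max\Big\{\|w^0\|_q,\ \sup_{s\le t}\|u(s)\|_q\Big\}.
\tag{3}
$$

**Lemma 1.** *For $s\ge0$,*
$$s^m\le(1+s)^m-1\le(m-1)\phi(s)+4s.$$
*Moreover, $(m-1)\phi(s)/s^m\to1$ as $s\to\infty$.*

*Proof.* The first inequality holds because $m\ge1$. The function $\psi(s)=(m-1)\phi(s)-(1+s)^m$ has $\psi''(s)=m(m-1)(1+s)^{m-2}/s>0$, so it lies above its tangent at $s=1$. Using $2^{m-1}\le m\le2$, we get

$$\psi(s)\ge-(2-m)2^{m-1}-m2^{m-1}s\ge-1-4s .$$

The limit follows from l'Hôpital's rule. ∎

Let $f\ge0$ be bounded and radial on $B$. Extend it by zero and put $F(r)=\int_{B_r}f$. The divergence theorem gives

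$$
-\sigma r^{d-1}\partial_rKf=\int_{B_r}(f-\langle f\rangle)=F(r)-\|f\|_1(r/R)^d,\qquad 0<r\le R .
\tag{4}
$$

By Hölder's inequality, the middle term is at most $Cr^{d-1}\|f\|_d$ in absolute value. Hence

$$
\|\nabla Kf\|_\infty\le C\|f\|_d .
\tag{5}
$$

**Lemma 2.** *If in addition $\|f\|_1=M$, then*
$$
0\le H(f)-\|\nabla Kf\|_2^2\le2b,\qquad \int_Bf\,x\cdot\nabla Kf\le-\frac{d-2}{2}H(f)+b .
$$

*Proof.* As in (4), $-\sigma r^{d-1}\partial_r(E*f)=F$ for all $r>0$. Integrating by parts twice,

$$
H(f)=\int_0^\infty F'\,(E*f)\,dr=\frac1\sigma\int_0^\infty F^2r^{1-d}\,dr=\frac{2}{(d-2)\sigma}\int_0^RFF'r^{2-d}\,dr .
$$

By (4), $\|\nabla Kf\|_2^2=\sigma^{-1}\int_0^R\big(F-M(r/R)^d\big)^2r^{1-d}\,dr$. Expanding the square and using $F=M$ for $r\ge R$, we find

$$
H(f)-\|\nabla Kf\|_2^2=\frac{2M}{\sigma R^d}\int_0^RF\,r\,dr+\frac b{d-2}-\frac b{d+2}.
$$

The first term on the right lies in $[0,b]$, which proves the first claim. Again by (4),

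$$
\int_Bf\,x\cdot\nabla Kf=-\frac1\sigma\int_0^RFF'r^{2-d}\,dr+\frac{M}{\sigma R^d}\int_0^RF'r^2\,dr\le-\frac{d-2}2H(f)+b .\qquad∎
$$

Since $\int_BuKw=\int_B\nabla Ku\cdot\nabla Kw$, completing the square gives

$$
\mathcal L(u,w)=\int_B\phi(u)-\frac12\|\nabla Ku\|_2^2+\frac12\|\nabla K(u-w)\|_2^2 .
$$

Put $\mathcal E(u)=\int_B\phi(u)-\frac12H(u)$. For $(u,w)\in\mathcal I_{M,\bar M}$, Lemma 2 yields

$$
\mathcal E(u)\le\mathcal L(u,u)\le\mathcal L(u,w),\qquad \mathcal L(u,u)\le\mathcal E(u)+b .
\tag{6}
$$

**Lemma 3.** *For $0\le t<T_*$,*
$$
\mathcal L(t)+\int_0^t\Big(\|\nabla v_t\|_2^2+\frac12\int_B\frac{|J|^2}{1+u}\Big)\,ds\le\mathcal L(0).
$$

*Proof.* Since $u$ may vanish, we regularize $\phi$. For $0<\varepsilon<1$, define $\phi_\varepsilon$ by $\phi_\varepsilon''(s)=m(1+s)^{m-1}/(s+\varepsilon)$ and $\phi_\varepsilon(1)=\phi_\varepsilon'(1)=0$. Let $\mathcal L_\varepsilon$ be the energy with $\phi_\varepsilon$ in place of $\phi$. We have

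$$(u+\varepsilon)\nabla(\phi_\varepsilon'(u)-v)=J-\varepsilon\nabla v,\qquad v_t=K(u-w).$$

Therefore, by Young's inequality,

$$
\begin{aligned}
\frac{d}{dt}\mathcal L_\varepsilon&=\int_B(\phi_\varepsilon'(u)-v)u_t-\int_B(u-w)v_t
=-\int_B\frac{J\cdot(J-\varepsilon\nabla v)}{u+\varepsilon}-\|\nabla v_t\|_2^2\\
&\le-\frac12\int_B\frac{|J|^2}{1+u}+\frac\varepsilon2\|\nabla v\|_2^2-\|\nabla v_t\|_2^2 .
\end{aligned}
$$

Integrate in time and let $\varepsilon\downarrow0$, noting that $0\le\phi_\varepsilon\uparrow\phi$ on $[0,\infty)$. ∎

## 3. Global existence and part (I)

**Lemma 4.** *Let $T<T_*$ and $G>0$, and suppose that $|\nabla v|\le G$ on $[0,T]\times B$. Then $S(T)^{d-1}\le C(1+G^d)$, with $C$ independent of $T$ and $G$.*

*Proof.* We may assume that $S:=S(T)>4\|u^0\|_\infty$. For $k\ge S/2$, let

$$z=(u-k)_+,\qquad \alpha(k)=\sup_{t\le T}|\{u(t)>k\}|.$$

Then $z(0)=0$ and $\alpha(k)\le a:=2M/S\le|B|/2$. In particular, $z(t)$ vanishes on at least half of $B$. The Hölder and Sobolev–Poincaré inequalities therefore give

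$$
\|z\|_2\le\alpha(k)^{1/d}\|z\|_{2d/(d-2)}\le C\alpha(k)^{1/d}\|\nabla z\|_2 .
\tag{7}
$$

Put $D=(S/2)^{m-1}$. Testing (1) with $z$, we obtain for $0<t\le T$

$$
\frac12\frac d{dt}\|z\|_2^2+D\|\nabla z\|_2^2\le\int_Bu\,\nabla v\cdot\nabla z\le SG\,\alpha(k)^{1/2}\|\nabla z\|_2 .
$$

Thus $\|z\|_2^2$ has negative derivative whenever $\|\nabla z\|_2>SG\alpha(k)^{1/2}/D$. Together with (7), $z(0)=0$ and $2-m=2/d$, this implies

$$\|z(t)\|_2\le\Lambda\,\alpha(k)^{1/2+1/d}\quad\text{on }[0,T],\qquad \Lambda:=CGS^{2/d}.$$

By Chebyshev's inequality,

$$
(l-k)\,\alpha(l)^{1/2}\le\Lambda\,\alpha(k)^{1/2+1/d}\qquad\text{for }l>k\ge S/2 .
$$

Set $k_0=S/2$ and $k_{j+1}=k_j+2\Lambda(4^{-j}a)^{1/d}$. Induction gives $\alpha(k_j)\le4^{-j}a$. Hence

$$S\le\lim_{j\to\infty}k_j\le S/2+C\Lambda a^{1/d}\le S/2+CGS^{1/d},$$

and so $S^{d-1}\le CG^d$. ∎

Lemma 4 and (5) give

$$
S(T)^{d-1}\le C\Big(1+\sup_{t\le T}\int_Bw(t)^d\Big),\qquad T<T_* .
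\tag{8}
$$

**Proof of global existence.** By (3), $\int_Bw^d\le\|w\|_1\|w\|_\infty^{d-1}\le C\|w\|_\infty^{d-1}$. So (8) and (3) yield

$$
S(T)\le C\Big(1+\sup_{t\le T}\|w(t)\|_\infty\Big)\le C\Big(1+\int_0^TS(t)\,dt\Big).
$$

Gronwall's lemma gives $S(T)\le Ce^{CT}$. Hence $T_*=\infty$. ∎

**Proof of (I).** By Lemma 3, (6), Lemma 1 and (2),

$$
(m-1)\mathcal L(0)\ge(m-1)\mathcal E(u(t))\ge\Big(1-(M/M_c)^{2/d}\Big)\|u(t)\|_m^m-4M .
$$

Since $M<M_c$, the function $u$ is bounded in $L_m$, uniformly in time. By (3), so is $w$, and for $t\le T$,

$$\int_Bw^d\le\|w\|_m^m\|w\|_\infty^{d-m}\le C(1+S(T))^{d-m}.$$

Now (8) gives $S(T)^{d-1}\le C(1+S(T))^{d-m}$. As $m>1$, this bounds $S(T)$ independently of $T$. By (3) and (5), $w$ and $v$ are bounded as well. ∎

## 4. Part (II)

The following inequality is the key step. It holds for every mass $M>0$.

**Lemma 5.** *Let $(u,w)\in\mathcal I_{M,\bar M}$ and $J=\nabla(1+u)^m-u\nabla Kw$. Then*
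$$
-\int_Bx\cdot J\le(d-2)\big(\mathcal L(u,w)-\mu_M\big)+R\sqrt{M\|u\|_\infty}\;\|\nabla K(u-w)\|_2 .
$$

*Proof.* Since $Kw=Ku-K(u-w)$,

$$
-\int_Bx\cdot J=-\int_Bx\cdot\nabla\big((1+u)^m-1\big)+\int_Bu\,x\cdot\nabla Ku-\int_Bu\,x\cdot\nabla K(u-w).
$$

Integrate the first term by parts, and use Lemma 1 and $d(m-1)=d-2$. It equals

$$
d\int_B\big((1+u)^m-1\big)-R\int_{\partial B}\big((1+u)^m-1\big)\le(d-2)\int_B\phi(u)+4dM .
$$

By Lemma 2, the second term is at most $-\frac{d-2}2H(u)+b$. The sum of these two bounds is $(d-2)(\mathcal E(u)-\mu_M)$, and $\mathcal E(u)\le\mathcal L(u,w)$ by (6). For the third term, use the Cauchy–Schwarz inequality and $\|u\|_2^2\le M\|u\|_\infty$. ∎

**Low energy forces blow-up.** Suppose that $\delta:=(d-2)(\mu_M-\mathcal L(0))>0$. Recall that $K(u-w)=v_t$. By (1), Lemma 5, $\mathcal L(t)\le\mathcal L(0)$ and Young's inequality,

$$
\frac d{dt}\int_B|x|^2u=-2\int_Bx\cdot J\le-2\delta+2R\sqrt{MS(t)}\,\|\nabla v_t\|_2\le-\delta+\frac{MR^2}{\delta}S(t)\|\nabla v_t\|_2^2 .
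\tag{9}
$$

Since $\mathcal L(0)<0$ and $\phi\ge0$, Lemma 3, (6) and (2) give

$$
\int_0^t\|\nabla v_t\|_2^2\,ds\le-\mathcal L(t)\le\frac12H(u(t))\le C\|u(t)\|_m^m\le CS(t)^{m-1}.
$$

The second moment lies in $[0,MR^2]$ and $S$ is non-decreasing. Integrating (9) therefore yields

$$
\delta t\le MR^2+CS(t)^m .
$$

As $S(t)\ge M/|B|$, we conclude that $S(t)\ge ct^{1/m}$ for some $c>0$.

**Data of low energy exist.** Let $M>M_c$. The quotient in (2) is continuous on $(L_1\cap L_m)\setminus\{0\}$ and is unchanged when $h$ is multiplied by a positive constant. By Riesz's rearrangement inequality [12, Theorem 3.7], it does not decrease when $h$ is replaced by the symmetric decreasing rearrangement of $|h|$. So the supremum may be taken over non-negative radial $h\in C_c^\infty(\mathbb R^d)$ of mass $M$.

Since $M>M_c$, there are such an $h$ and an $\varepsilon>0$ with

$$
\eta:=\frac12H(h)-\frac{1+\varepsilon}{m-1}\|h\|_m^m>0 .
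$$

Let $h_\lambda(x)=\lambda^dh(\lambda x)$. For large $\lambda$ this function is supported in $B$, so $(h_\lambda,h_\lambda)\in\mathcal I_{M,\bar M}$ for every $\bar M\ge M$. We have $H(h_\lambda)=\lambda^{d-2}H(h)$ and $\|h_\lambda\|_m^m=\lambda^{d-2}\|h\|_m^m$. Lemma 1 gives $\phi(s)\le\frac{1+\varepsilon}{m-1}s^m+C_\varepsilon$ for all $s\ge0$. Hence, by (6),

$$
\mathcal L(h_\lambda,h_\lambda)\le-\eta\lambda^{d-2}+C_\varepsilon|B|+b\longrightarrow-\infty\qquad(\lambda\to\infty).
$$

This completes the proof of the theorem. ∎

## 5. Two complements

### The stationary energy level

A radial stationary state of mass $M$ is a pair $(u,u)\in\mathcal I_{M,M}$ with $u\in W^2_p(B)$, $\operatorname{div}J=0$ in $B$ and $\nabla u\cdot\mathbf n=0$ on $\partial B$. The constant $u=M/|B|$ is one. Let $\mu_M^s$ be the infimum of $\mathcal L$ over these states.

**Proposition 6.** *For every $M>0$ we have $\mu_M^s\ge\mu_M$. Every solution with data in $\mathcal I_{M,\bar M}$ and $\mathcal L(0)<\mu_M^s$ blows up in infinite time.*

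*Proof.* A stationary state has $\int_Bx\cdot J=-\frac12\int_B|x|^2\operatorname{div}J=0$. So Lemma 5 gives $\mathcal L(u,u)\ge\mu_M$.

The second claim follows the classical idea of [6]. Suppose that $u$ is bounded. By Lemma 3, there are times $t_n\to\infty$ at which $J\to0$ and $\nabla K(u-w)\to0$ in $L_2$. By (3) and (5), $\nabla(1+u)^m=J+u\nabla v$ is bounded in $L_2$ at these times. By Rellich's theorem, along a subsequence $u(t_n)\to u_*$ boundedly and almost everywhere. Then $\nabla v(t_n)\to\nabla Ku_*$ in $L_2$, and so

$$\nabla(1+u_*)^m=u_*\nabla Ku_* .$$

Thus $u_*$ is Lipschitz, and $\nabla u_*=m^{-1}u_*(1+u_*)^{1-m}\nabla Ku_*$ belongs to $W^1_p$ and has zero normal trace. So $(u_*,u_*)$ is a radial stationary state of mass $M$. By (6) and Lemma 3,

$$\mu_M^s\le\mathcal L(u_*,u_*)=\lim_{n\to\infty}\mathcal L(u(t_n),u(t_n))\le\mathcal L(0).\qquad∎$$

### The critical mass itself

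Here we use one further published fact [2, Proposition 3.5]. The problem $-\Delta\zeta=\frac{m-1}m\zeta^{1/(m-1)}$ in $B_1$, $\zeta=0$ on $\partial B_1$, has a positive radial classical solution, and $\int_{B_1}\zeta^{1/(m-1)}=M_c$. We compare mass functions in the manner of [7, 14, 5], with a barrier built from $\zeta$.

**Proposition 7.** *Part (I) also holds for $M=M_c$.*

*Proof.* For $0<\rho<R$, let $g(x)=\rho^{-d}\zeta^{1/(m-1)}(x/\rho)$ on $B_\rho$, and let $Q(r)=\int_{B_r}g$. Then $Q(\rho)=M_c$ and $-\frac m{m-1}\Delta g^{m-1}=g$. Consequently,

$$
\sigma r^{d-1}m\,g^{m-1}g'=-gQ<0\qquad(0<r<\rho).
\tag{10}
$$

As $g$ decreases, $Q(r)\ge M_c(r/\rho)^d$. Let $U(r,t)=\int_{B_r}u(t)$ and $W(r,t)=\int_{B_r}w(t)$. The data are bounded, so we can fix $\rho$ so small that $U(\cdot,0)\le Q$ and $W(\cdot,0)\le Q$ on $[0,\rho]$. For $t>0$ we have $u(t)\in C^1(\bar B)$, and (1) and (4) give

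$$
U_t\le\sigma r^{d-1}m(1+u)^{m-1}u_r+uW .
\tag{11}
$$

Fix $\beta>g(0)$ and $\varepsilon>0$. Suppose that $U-Q-\varepsilon e^{\beta t}$ reaches $0$ for the first time at $(r,t)$, with $r\in[0,\rho]$. Then $t>0$. Also $0<r<\rho$, because $U(0,t)=Q(0)=0$ and $U(\rho,t)\le M_c=Q(\rho)$. At this point,

$$u=g,\qquad u_r\le g'<0,\qquad U_t\ge\beta\varepsilon e^{\beta t},$$

and $W-Q\le\varepsilon e^{\beta t}$ by (3). Since $(1+g)^{m-1}\ge g^{m-1}$, (10) and (11) give

$$
\beta\varepsilon e^{\beta t}\le U_t\le g\,(W-Q)\le g(0)\,\varepsilon e^{\beta t},
$$

a contradiction.

Letting $\varepsilon\to0$, we obtain $U\le Q$ on $[0,\rho]$ for all times. By (3), $W\le Q\le g(0)|B_r|$ there. For $r\ge\rho$ we have $W\le\bar M$. So (4) bounds $\nabla v$ uniformly in time. Lemma 4 then bounds $u$, and (3) bounds $w$. ∎
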